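# A one-page proof of the Addition Theorem for the algebraic entropy of nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shlossberg proved that algebraic entropy is additive for endomorphisms of nilpotent groups. We prove this from the definition, using one counting lemma and one telescoping sum. The proof does not use the Addition Theorem for abelian groups, the reduction to the derived subgroup, or the nested inductions on derived length and nilpotency class. Two complements, not needed for the proof, show that the same argument covers FC-groups and virtually nilpotent groups, and that additivity fails for locally finite $p$-groups.

## 1. Introduction

Let $\phi$ be an endomorphism of a group $G$. Finite subsets are always assumed non-empty. For finite $F\subseteq G$, put
$$
T_n(\phi,F)=F\,\phi(F)\cdots\phi^{n-1}(F),\qquad
\eta(F)=\lim_{n\to\infty}\frac1n\log|T_n(\phi,F)|.
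$$
The limit exists by Fekete's lemma on subadditive sequences, because $T_{n+m}(\phi,F)=T_n(\phi,F)\,\phi^n(T_m(\phi,F))$. The *algebraic entropy* of $\phi$ is
$$
h(G)=\sup_F\eta(F)\in[0,\infty].
$$
A subgroup $H$ is *invariant* if $\phi(H)\subseteq H$. We keep the letter $\phi$ for the maps induced on invariant subgroups and their quotients, and write $h(H)$, $h(G/H)$, and so on for the entropies of these maps.

**Theorem 1** (Shlossberg [9, Theorem 4.6]). *Let $G$ be a nilpotent group, $\phi$ an endomorphism of $G$, and $H$ an invariant normal subgroup. Then*
$$
h(G)=h(H)+h(G/H).\tag{AT}
$$

### Previous work

Formula (AT) was proved for torsion abelian groups by Dikranjan, Goldsmith, Salce and Zanardo [4]. Dikranjan and Giordano Bruno [3] proved it for all abelian groups, using the Algebraic Yuzvinski Formula. Direct proofs in the abelian case, for more general actions, appear in [2] and [1].

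Giordano Bruno and Salizzoni [5] proved (AT) for a class of locally finite groups that includes the torsion FC-groups. Shlossberg [8] proved it for torsion nilpotent groups of class two. Giordano Bruno and Spiga [7] showed that it fails for metabelian groups.

The only previous proof of Theorem 1 that I know is the one in [9]. It has four components:

1. the abelian Addition Theorem, quoted from [3];
2. a counting proof of (AT) for central subgroups [9, Lemmas 4.1 and 4.2];
3. a reduction to the case $H=G'$, by an induction on derived length whose step combines seven addition formulas [9, Proposition 3.3];
4. an induction on nilpotency class, which at each step treats $H=G'$ by passing to $G'$ and $G/\gamma_n(G)$, and then invokes component 3.

### What is new

We eliminate components 1, 3 and 4. The idea is to filter the subgroup $H$ rather than the group $G$, using the series
$$
H\ \ge\ [H,G]\ \ge\ [[H,G],G]\ \ge\ \cdots .
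$$
The same central factors build $G$ from $G/H$ and build $H$ from the trivial group. They contribute the same entropy in both cases, and this is (AT).

The statement of component 2 and its counting strategy, by cosets and by blocks, are taken from [9]. Related counts appear in [2, 5]. We prove it in full, in a shorter form that reads both inequalities off one identity.

Section 2 is the entire proof. It uses no outside result beyond Fekete's lemma, and it yields the abelian theorem as a special case.

Sections 3 and 4 examine how far the argument reaches. To my knowledge both of their results are new:

- (AT) holds for all FC-groups and all virtually nilpotent groups.
- (AT) fails for an automorphism of a locally finite $p$-group. This disproves the conjecture that it holds for all locally finite groups ([5, Conjecture 1.2]; see also [6, Conjecture 7.3]).

## 2. Proof of Theorem 1

**Lemma 2.** *If $G$ is any group and $N$ is an invariant central subgroup, then $h(G)=h(N)+h(G/N)$.*

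*Proof.* Let $\pi\colon G\to G/N$ be the projection, so that $\pi T_n(\phi,X)=T_n(\phi,\pi X)$. Since $N$ is central and invariant,
$$
T_n(\psi,SA)=T_n(\psi,S)\,T_n(\psi,A)\tag{1}
$$
for all finite $S\subseteq G$ and $A\subseteq N$, and every positive power $\psi$ of $\phi$.

*Lower bound.* By (1), the set $T_n(\phi,SA)$ contains a translate of $T_n(\phi,A)$ in each of the $|T_n(\phi,\pi S)|$ cosets of $N$ that meet $T_n(\phi,S)$. Hence $\eta(SA)\ge\eta(A)+\eta(\pi S)$. Take suprema over $A$ and $S$.

*Upper bound.* Fix a finite $F\subseteq G$ and $m\ge1$. Let $S$ consist of one element from each coset of $N$ that meets $T_m(\phi,F)$. Then $|S|=|T_m(\phi,\pi F)|$, and $T_m(\phi,F)\subseteq SA$ for some finite $A\subseteq N$ containing $1$. By (1), and then because $1\in A$,
$$
T_{mk}(\phi,F)=T_k\bigl(\phi^m,T_m(\phi,F)\bigr)
\subseteq T_k(\phi^m,S)\,T_k(\phi^m,A)
\subseteq T_k(\phi^m,S)\,T_{mk}(\phi,A).
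$$
Thus $|T_{mk}(\phi,F)|\le|S|^k\,|T_{mk}(\phi,A)|$. Taking logarithms, dividing by $mk$ and letting $k\to\infty$ gives
$$
\eta(F)\le\frac1m\log|T_m(\phi,\pi F)|+h(N).
$$
As $m\to\infty$, the first term on the right tends to $\eta(\pi F)\le h(G/N)$. ∎

*Proof of Theorem 1.* Put $H_0=H$ and $H_{i+1}=[H_i,G]$. This is a descending chain of invariant normal subgroups of $G$, and $H_c=1$ for some $c$ because $G$ is nilpotent.

Let $L$ be either $G$ or $H$. Then $H_i/H_{i+1}$ is central in $L/H_{i+1}$, with quotient $L/H_i$. By Lemma 2,
$$
h(L/H_{i+1})=h(L/H_i)+h(H_i/H_{i+1}).
$$
Successive substitution gives
$$
h(L)=h(L/H)+\sum_{i=0}^{c-1}h(H_i/H_{i+1}).\tag{2}
$$
For $L=H$, this says that the sum equals $h(H)$. For $L=G$, it is therefore (AT). ∎

No entropy was subtracted, so infinite values need no separate treatment.

Nilpotency was used only to obtain $H_c=1$. The proof therefore gives (AT) for any endomorphism of any group $G$, provided that the invariant normal subgroup $H$ lies in a finite term $Z_c(G)$ of the upper central series. This contains [9, Proposition 4.9], which treats automorphisms with $H=Z_c(G)$ and is deduced there from Theorem 1 by a further induction.

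## 3. First complement: finite conjugacy classes

A normal subgroup $N$ of $G$ is *FC-central* if each of its elements has finitely many conjugates in $G$. The group $G$ is an *FC-group* if it is FC-central in itself.

**Proposition 3.** *Lemma 2 holds for invariant FC-central subgroups. Moreover, (AT) holds for every endomorphism and every invariant normal subgroup of an FC-group or a virtually nilpotent group.*

*Proof.* Let $N$ be invariant and FC-central. Both halves of the proof of Lemma 2 allow the finite set $A\subseteq N$ to be enlarged, so we may take it closed under conjugation in $G$. Then $AX=XA$ for every $X\subseteq G$. Identity (1) is trivial for $n=1$, and follows in general by induction:
$$
\begin{aligned}
T_{n+1}(\psi,SA)&=S\,A\;\psi(T_n(\psi,S))\;\psi(T_n(\psi,A))\\
&=S\,\psi(T_n(\psi,S))\;A\,\psi(T_n(\psi,A))
=T_{n+1}(\psi,S)\,T_{n+1}(\psi,A).
\end{aligned}
$$
Centrality was used only through (1). This proves the first assertion, and with it the case of FC-groups.

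It follows that (2), and hence (AT), holds whenever there is a chain $H=H_0\ge\dots\ge H_c=1$ of invariant normal subgroups of $G$ with each $H_i/H_{i+1}$ FC-central in $G/H_{i+1}$.

Suppose that $G$ has an *invariant* nilpotent normal subgroup $K$ of finite index. Put $H_1=H\cap K$ and $H_{i+1}=[H_i,K]$ for $i\ge1$. This is such a chain, since its first factor is finite and the others are centralised by $K$. So (AT) holds in this case.

Now let $G$ be any virtually nilpotent group, and put $G_j=\phi^j(G)$. Let $K_j$ be a nilpotent normal subgroup of $G_j$ of least possible index $d_j$. Fitting's theorem says that a product of two nilpotent normal subgroups is nilpotent. Hence $K_j$ contains every nilpotent normal subgroup of $G_j$.

Choose $j$ with $d_j$ minimal. The subgroup $K_j\cap G_{j+1}$ is nilpotent and normal in $G_{j+1}$, of index at most $d_j\le d_{j+1}$, so it equals $K_{j+1}$. Since $\phi(K_j)$ is also nilpotent and normal in $G_{j+1}$, we get $\phi(K_j)\le K_{j+1}\le K_j$. The previous case now gives
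$$
h(G_j)=h(H\cap G_j)+h(G_jH/H).
$$
Finally, $|T_{n+j}(\phi,F)|\le|F|^j\,|T_n(\phi,\phi^jF)|$ for every finite $F$. So an invariant subgroup that contains the image of $\phi^j$ has the same entropy as the whole group. The three terms above are therefore $h(G)$, $h(H)$ and $h(G/H)$. ∎

## 4. Second complement: local nilpotency is not enough

**Proposition 4.** *For every prime $p$ there are a locally finite $p$-group $G$, an automorphism $\phi$, and a normal subgroup $H=\phi(H)$ such that*
$$
h(H)=0,\qquad h(G/H)\le\log p,\qquad h(G)\ge2\log p.
$$

*Proof.* **Construction.** Let $V=\bigoplus_{n\ge1}V_n$, where $V_n$ is the vector space over $\mathbb F_{p^2}$ with basis $e_{n,i}$, $i\in\mathbb Z/2n\mathbb Z$. Write $V_{<n}=\bigoplus_{m<n}V_m$ and $V_{>n}=\bigoplus_{m>n}V_m$. Define linear maps $t$ and $u$ by
$$
t\,e_{n,i}=e_{n,i+1},\qquad u\,e_{n,n}=e_{n+1,0},
$$
with $u$ killing all other basis vectors. For $j\in\mathbb Z$, the map $u_j=t^jut^{-j}$ sends each $e_{n,n+j}$ to $e_{n+1,j}$ and kills the other basis vectors. So $u_iu_j$ is non-zero on $V_n$ only if $j-i\equiv n+1\pmod{2n+2}$. In particular, it kills $V_n$ for $n\ge|i-j|$.

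Let $I$ be the set of linear maps $a\colon V\to V$ with $aV_n\subseteq V_{>n}$ for all $n$ and $aV_n=0$ for all large $n$. Put $R=I+\sum_j\mathbb F_pu_j$. The product of any two elements of $R$ lies in $I$, so $R$ is a ring without identity.

Given a finite subset of $R$, choose $M$ such that all products of two of its elements kill $V_{>M}$. Products of $M$ elements map $V$ into $V_{>M}$, so products of $M+2$ elements vanish. The subset thus generates a finite nilpotent $\mathbb F_p$-algebra. It follows that $1+R$ is a locally finite $p$-group.

Let $G=V\rtimes(1+R)$ be the group of affine maps $x\mapsto(1+a)x+v$, with $a\in R$ and $v\in V$. It is also a locally finite $p$-group, because finitely many vectors have finitely many images under a finite subgroup of $1+R$, and these span a finite subspace.

Sending $x\mapsto(1+a)x+v$ to $a+I$ is a homomorphism from $G$ onto the additive group $R/I$. Let $H$ be its kernel, and put $\phi(g)=tgt^{-1}$. Then $\phi$ is an automorphism of $G$ and $\phi(H)=H$.

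**The subgroup.** Each element of $H$ involves only finitely many of the $V_n$, so it commutes with a positive power of $t$ and has a finite $\phi$-orbit. By local finiteness, every finite subset of $H$ lies in a finite invariant subgroup. Thus $h(H)=0$.

**The quotient.** A finite subset of $R/I$ lies in the $\mathbb F_p$-span of the images of $u_{-s},\dots,u_s$ for some $s$. Since $tu_jt^{-1}=u_{j+1}$, its $n$-th trajectory has at most $p^{2s+n}$ elements. Thus $h(G/H)\le\log p$.

**The whole group.** Put $e=e_{1,0}$, $w=(1+u)t$ and
$$
F=\{x\mapsto(1+u)x+\lambda e:\lambda\in\mathbb F_{p^2}\}.
$$
Then $T_n(\phi,F)\,t^n=(Ft)^n$ consists of the maps
$$
x\mapsto w^nx+\sum_{j=0}^{n-1}\lambda_jw^je,\qquad\lambda_j\in\mathbb F_{p^2}.
$$
The map $w$ acts on basis vectors as $t$ does, except that $we_{n,n-1}=e_{n,n}+e_{n+1,0}$. Hence $w^ne_{n,0}=e_{n,n}+e_{n+1,0}$. Also, by induction on $j$,
$$
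w^jV_{<n}\subseteq V_{<n}+\operatorname{span}(e_{n,0},\dots,e_{n,j-1})\qquad(1\le j\le n).
$$
So $w^n$ maps $e_{n,0}+V_{<n}$ into $e_{n+1,0}+V_{<n+1}$. The vectors $e,we,w^2e,\dots$ therefore span an infinite-dimensional space. They are linearly independent, since a linear relation among them would make this span finite-dimensional. Thus $|T_n(\phi,F)|=p^{2n}$, and $h(G)\ge2\log p$. ∎

Locally finite $p$-groups are locally nilpotent. So "nilpotent" cannot be weakened to "locally nilpotent" in Theorem 1, even for automorphisms of torsion groups.
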